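\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\md}{md}
\newcommand{\m}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\Id}{\mathrm{Id}}

\title[Collapsed spaces]{Collapsed spaces and lower intermediate Ricci curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification.} Primary 53C21, 53C23. Keywords: intermediate Ricci curvature, curvature-dimension condition, collapse, weighted manifold.}

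\begin{document}

\begin{abstract}
Let $X$ be a compact limit of closed $n$-manifolds whose $k$-th intermediate Ricci curvature satisfies $\ric_k\geq kK$. Let $m$ be the essential dimension of $X$ and $\theta\,\mathcal H^m$ the limit measure. We show that for $m\leq k$ the measure $\theta^{\frac{k+1-m}{n-m}}\mathcal H^m$ is finite and turns $X$ into an $RCD(kK,k+1)$ space. So the synthetic dimension drops from $n$ to $k+1$, and the Hausdorff dimension of $X$ is at most $k+1$, however large $n$ is. As a consequence, a closed Riemannian manifold of dimension less than $k$ is a limit of manifolds with $\ric_k\geq kK-o(1)$ if and only if it carries weights whose Bakry-\'Emery $(k+1)$-Ricci curvature is at least $kK-o(1)$. We also give a synthetic version of the condition $\ric_k\geq kK$ that is stable under measured Gromov-Hausdorff convergence, and we determine which glued manifolds satisfy it.
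\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of Main Results}

By a theorem of Petrunin, completed by Zhang and Zhu, an $m$-dimensional Alexandrov space with curvature at least $K$ satisfies the curvature-dimension condition $CD((m-1)K,m)$ \cite{Pe, ZZ}. Hence a limit of $n$-manifolds with sectional curvature bounded from below obeys a Ricci bound in which $n$ no longer appears.

For Ricci curvature the situation is different. Lott observed that weighted manifolds with a lower bound on the Bakry-\'Emery $n$-Ricci tensor arise by collapsing $n$-dimensional warped products \cite{Lo}, and Ketterer extended this to weighted glued spaces \cite{Ke}. The collapsed directions can make the limit quite wild. Pan and Wei found limits of essential dimension $2$ whose Hausdorff dimension becomes arbitrarily large as $n$ grows \cite{PW}, and Hupp, Naber and Wang found limits that are nowhere manifolds \cite{HNW}.

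The intermediate Ricci curvatures connect these two cases. For $1\leq k\leq n-1$, an $n$-manifold has $\ric_k\geq kK$ if
$$\sum_{a=1}^k\sec(v,e_a)\geq kK\quad\mbox{for all orthonormal } v,e_1,\dots,e_k.$$
Ketterer and Mondino characterized this condition by optimal transport \cite{KM}; see \cite{LW} for a weighted version and \cite{RZ} for recent work on local topology. Reiser and Wraith proved a gluing theorem for it \cite{RW}. In \cite{Ke} it is pointed out that stability of the condition of \cite{KM} under Gromov-Hausdorff convergence is open, so that it is unclear in what sense even the glued spaces inherit the bound. Of course $\ric_k\geq kK$ implies $\ric\geq (n-1)K$, and every limit is an $RCD((n-1)K,n)$ space. But this statement does not see $k$. In this article we ask what a limit remembers of $k$, above all when its dimension is so small that $\ric_k$ has no meaning on it.

Let $M_i$ be closed, connected $n$-manifolds with $\ric_k\geq kK$ and normalized volume measures $\m_i$. Assume that they converge in the measured Gromov-Hausdorff sense to a compact space $(X,d,\m)$ that is not a point. Let $m$ be the essential dimension of $X$. There is a set $\mathcal R^*$ of full measure on which
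$$\theta(x)=\lim_{r\downarrow0}\frac{\m(B_r(x))}{\omega_mr^m}\in(0,\infty)$$
exists, and $\m=\theta\,\mathcal H^m|_{\mathcal R^*}$ (Subsection \ref{sub:rcd}).

\begin{theorem}\label{main}
Assume $m<n$. Let $N$ be a real number with $\max\{m,k+1\}\leq N\leq n$. Then the measure
$$\m_N:=\theta^{\frac{N-m}{n-m}}\,\mathcal H^m|_{\mathcal R^*}$$
is finite and $(X,d,\m_N)$ satisfies the condition $RCD((N-1)K,N)$.

In particular, if $m\leq k$, then $(X,d,\m_{k+1})$ is an $RCD(kK,k+1)$ space.
\end{theorem}

For $m>k$ one may take $N=m$, and the weight disappears. Our concern is the case $m\leq k$. Here $X$ need not have a lower Ricci bound with respect to $\mathcal H^m$, and the limit measure need not satisfy a dimension bound below $n$. The right measure lies in between. For example, $S^n$ collapses with sectional curvature at least $1-o(1)$ to $([0,\pi],c\sin^{n-1}r\,dr)$, and for $k=1$ the theorem selects the measure $\sin r\,dr$.

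\begin{corollary}\label{cor1}
If $m\leq k$, then the Hausdorff dimension of $X$ is at most $k+1$. For fixed $k$, $K$ and a fixed diameter bound, all limits with $m\leq k$, coming from all dimensions $n$, form a precompact class in the Gromov-Hausdorff topology.
\end{corollary}

Together with the warped product construction of \cite{Lo, Ke} we obtain an exact description of the smooth limits of dimension less than $k$. Nothing is gained by collapsing from a dimension higher than $k+1$.

\begin{corollary}\label{cor2}
For a closed, connected Riemannian manifold $X$ of dimension $1\leq m<k$ the following statements are equivalent.
\begin{itemize}
\item[(1)] For some $n>k$, $X$ is a Gromov-Hausdorff limit of closed $n$-manifolds with $\ric_k\geq kK-\epsilon_i$, where $\epsilon_i\to0$.
\item[(2)] For every $\epsilon>0$ there is a smooth weight $\Phi>0$ on $X$ whose Bakry-\'Emery tensor satisfies $\ric^{\Phi,k+1}\geq kK-\epsilon$.
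\item[(3)] $X$ is a Gromov-Hausdorff limit of closed $(k+1)$-manifolds with $\ric\geq kK-\epsilon_i$, where $\epsilon_i\to0$.
\end{itemize}
\end{corollary}

In dimensions above $k$ the curvature condition itself survives. In Definition \ref{def:ic} we introduce a condition $IC_k(K)$ for compact $RCD$ spaces. It is a weak form of the Hessian comparison for distance functions.

\begin{theorem}\label{th:ic}
\begin{itemize}
\item[(1)] Let compact $RCD(K',N')$ spaces satisfy $IC_k(K_i)$ with $K_i\to K$, and let them converge in the measured Gromov-Hausdorff sense to a compact space. Then the limit satisfies $IC_k(K)$.
\item[(2)] Let $X$ be a closed Riemannian manifold of dimension greater than $k$, equipped with any measure that makes it an $RCD$ space. Then $X$ satisfies $IC_k(K)$ if and only if $\ric_k\geq kK$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor3}
If the limit $X$ of the $M_i$ is a closed Riemannian manifold of dimension greater than $k$, then it has $\ric_k\geq kK$. A space glued from two compact manifolds with $\ric_k\geq kK$ along an isometry of their boundaries, equipped with its volume, satisfies $IC_k(K)$ if and only if the sum of the second fundamental forms is positive semi-definite.
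\end{corollary}

\begin{remark}
We only treat compact limits of sequences of a fixed dimension. We do not prove that the particular condition of \cite{KM} is stable; Theorem \ref{th:ic} replaces it by another one. The proof of Theorem \ref{main} uses the smooth approximating manifolds, and it says nothing about their topology.
\smallskip

\noindent{\it Question: If $X$ is a closed Riemannian manifold of dimension greater than $k$, does $M_i$ fiber over $X$ for large $i$?}
\end{remark}

For Riemannian submersions Theorem \ref{main} is a consequence of O'Neill's formulas \cite{ON}, in which the integrability tensor enters with a favorable sign. The main task is to recover this sign when there is no submersion and no upper curvature bound. We move second order inequalities with the Hopf-Lax semigroup, following an idea of Petrunin \cite{Pe} and of Mondino and Semola \cite{MS}. Concentration of Hessians is controlled by the truncation method of Boccardo and Murat \cite{BM}. The link between $\Delta-\tr\Hess$ and the density $\theta$ goes back to \cite{Ho, BGHZ}; see also \cite{BG}. We need it along geodesics and without bounds on $\theta$, and we derive it from a commutator argument in the style of DiPerna and Lions \cite{DL}.
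\medskip

\noindent
Section 2 collects the facts on $\ric_k$, on $RCD$ spaces and on convergence of functions that we use. In Section 3 we compute how $\theta$ changes along Wasserstein geodesics. Section 4 contains the key estimate and the proof of Theorem \ref{main}. Corollaries \ref{cor1} and \ref{cor2} are derived in Section 5, and Theorem \ref{th:ic} and Corollary \ref{cor3} in Section 6.

\section{Preliminaries}

\subsection{Intermediate Ricci curvature}
We write $R_v=R(\cdot,v)v$. Norms of tensors are Hilbert-Schmidt norms.

\begin{lemma}\label{lem:alg}
Let $M^n$ have $\ric_k\geq kK$.
\begin{itemize}
\item[(1)] If $A$ is symmetric, $0\leq A\leq\Id$ and $\tr A\geq k+1$, then
$$\tr(AR_v)\geq K\big(|v|^2\tr A-\langle Av,v\rangle\big).$$
\item[(2)] If $k\leq n-2$, then $|R_v|\leq C(\ric(v,v)+C|v|^2)$ with $C=C(n,K)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $|v|=1$ and let $\lambda_1\leq\dots\leq\lambda_{n-1}$ be the eigenvalues of $R_v-K$ on $v^\perp$. Then $\sum_{j\leq k}\lambda_j\geq0$, and hence $\lambda_k\geq0$. The diagonal entries $a_j$ of $A$ in an eigenbasis of $v^\perp$ lie in $[0,1]$, and $\sum a_j=\tr A-\langle Av,v\rangle\geq k$. Therefore
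$$\sum_j a_j\lambda_j\geq\sum_{j\leq k}\lambda_j+\lambda_k\Big(\sum_j a_j-k\Big)\geq0.$$
This is (1). If $k\leq n-2$, then $0\leq\lambda_{n-1}\leq\sum_j\lambda_j$ and $\lambda_1\geq-(k-1)\lambda_{n-1}$. This gives (2).
\end{proof}

For a smooth weight $\Phi>0$ on an $m$-manifold and $N>m$ the Bakry-\'Emery tensor is $\ric^{\Phi,N}=\ric-(N-m)f^{-1}\Hess f$, where $f=\Phi^{1/(N-m)}$.

\subsection{$RCD$ spaces}\label{sub:rcd}
We refer to \cite{St, CM, Gi} for the conditions $CD$, $CD^*$ and $RCD$. Reference measures have full support and dimension parameters are finite. Let $\sin_\kappa$ solve $y''+\kappa y=0$ with $y(0)=0$, $y'(0)=1$, and set $\sigma^{(t)}_{\kappa,N}(\ell)=\sin_{\kappa/N}(t\ell)/\sin_{\kappa/N}(\ell)$. The Hopf-Lax semigroup is
$$Q_tf(x)=\min_y\Big\{f(y)+\frac{d^2(x,y)}{2t}\Big\}.$$
Let $(X,d,\m)$ be a compact $RCD(K',n)$ space with $\m(X)=1$. We use the following facts.
\smallskip

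{\bf (A)} There is an integer $m$, the essential dimension, such that almost every point is {\it regular}, that is, its only tangent cone is $\R^m$ \cite{CN, BS}. The set $\mathcal R^*$ of regular points where $\theta$ exists in $(0,\infty)$ has full measure, and $\m=\theta\,\mathcal H^m|_{\mathcal R^*}$ \cite{AHT}. The tangent module has dimension $m$ \cite{GP}. At almost every $x$ the blow-ups of a Lipschitz function $u$ are linear with slope $|\nabla u|(x)$ \cite{Ch}.
\smallskip

{\bf (B)} Let $\T=\{u\in D(\Delta):\Delta u\in L^\infty\}$. This space is dense in $W^{1,2}$. For $u\in\T$ we have
$$\mathrm{Lip}(u)+\|\Hess u\|_{L^2}\leq C\|\Delta u\|_{L^\infty},$$
where $C$ depends on $K'$, $n$ and a diameter bound. For $u,v\in\T$ the function $\langle\nabla u,\nabla v\rangle$ lies in $W^{1,2}$, and the usual product rule and the usual formula for the Hessian in terms of such functions hold \cite{Gi}.

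For $u=(u_1,\dots,u_j)\in\T^j$ let $G$ be the Gram matrix of the gradients and $\hat G$ its cofactor matrix. We set
$$D_u=\det G,\qquad\Xi_u=\sum_{a,b}\hat G_{ab}\nabla u_a\otimes\nabla u_b=D_u\,P_u,$$
where $P_u$ is the orthogonal projection onto the span of the gradients. If $j=m$, then $\langle\Xi_u,S\rangle=D_u\tr S$ for every tensor $S$ on $X$.
\smallskip

{\bf (C)} Almost every pair $(x,y)$ is joined by a unique geodesic $\gamma_{xy}:[0,1]\to X$. For $u\in\T$ and almost every pair, $(u\circ\gamma_{xy})''=\Hess u(\dot\gamma_{xy},\dot\gamma_{xy})$ and
$$B_u(x,y):=\big\langle\nabla u,\nabla\tfrac12d_y^2\big\rangle(x)+\big\langle\nabla u,\nabla\tfrac12d_x^2\big\rangle(y)=\int_0^1\Hess u(\dot\gamma_{xy},\dot\gamma_{xy})\,dt;$$
see \cite{GT} and \cite[Section 3]{De}. For $f\geq0$ the segment inequality gives
$$\int_X\fint_{B_r(x)}\int_0^1f(\gamma_{xy}(t))\,dt\,d\m(y)\,d\m(x)\leq C\int_Xf\,d\m.$$
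By \cite[Theorem 1.1]{De} the regular points form a closed subset of the interior of any geodesic.
\smallskip

{\bf (D)} Two absolutely continuous probability measures are joined by a unique optimal geodesic plan $\pi$. Its marginals are $\mu_t=\rho_t\m$, and each evaluation map is injective on a set of full $\pi$-measure \cite{GRS}. For $\pi$-a.e.\ $\gamma$,
\begin{equation}\label{eq:cdn}
\rho_t(\gamma_t)^{-\frac1n}\geq\sigma^{(1-t)}_{K',n}(|\dot\gamma|)\rho_0(\gamma_0)^{-\frac1n}+\sigma^{(t)}_{K',n}(|\dot\gamma|)\rho_1(\gamma_1)^{-\frac1n}.
\end{equation}
We call $\pi$ {\it bounded} if $\rho_0$ and $\rho_1$ are bounded. Then the $\rho_t$ are uniformly bounded. If $-\varphi_0$ is a Kantorovich potential, then $\varphi_t=Q_t\varphi_0$ and $\bar\varphi_t=-Q_{1-t}(-\varphi_1)$ satisfy $\bar\varphi_t\leq\varphi_t$, with equality on $\supp\mu_t$. For bounded $\pi$ and Lipschitz $f$ we have almost everywhere $(f\circ\gamma)'(t)=\langle\nabla f,\nabla\varphi_t\rangle(\gamma_t)$ and $|\nabla\varphi_t|(\gamma_t)=|\dot\gamma|$ \cite{Gi, GT}. For continuous $f$ the minimizer in the definition of $Q_tf(x)$ is unique for almost every $x$ \cite{GRS}.
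\smallskip

{\bf (E)} We have $\Delta Q_tf\leq C/t$ as measures. If $f\leq g$ are Lipschitz with $\Delta f\geq-C$ and $\Delta g\leq C$, then there is $\eta\in\T$ with $f\leq\eta\leq g$ and $|\Delta\eta|\leq C$ \cite{GM}. In particular, for $t\in(0,1)$ there is $\eta_t\in\T$ with
$$\bar\varphi_t\leq\eta_t\leq\varphi_t,\qquad|\Delta\eta_t|\leq C/\min\{t,1-t\}.$$

\subsection{Convergence of functions}
Let compact $RCD(K',n)$ spaces $(M_i,\m_i)$ converge to $(X,\m)$ inside a common compact metric space. We choose random points $x_i$ and $x$ with laws $\m_i$ and $\m$ such that $x_i\to x$ almost surely. Convergence $f_i\to f$ in measure or in $L^p$ means the same convergence of $f_i(x_i)$ to $f(x)$. Weak convergence is tested against continuous functions on the ambient space. Strong convergence in $W^{1,2}$ means convergence in $L^2$ and of the energies. We take the next two facts from \cite{AH}.
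\smallskip

{\bf (F)} Every $f\in W^{1,2}(X)$ is a strong $W^{1,2}$-limit, and the approximations can be chosen equi-Lipschitz if $f$ is Lipschitz. Let $f_i\to f$ strongly in $W^{1,2}$. If $g_i\to g$ strongly in $W^{1,2}$, then $\langle\nabla f_i,\nabla g_i\rangle\to\langle\nabla f,\nabla g\rangle$ in $L^1$. If $g_i$ is only bounded in $W^{1,2}$ and converges to $g$ in $L^2$, then
$$\int\psi_i\langle\nabla f_i,\nabla g_i\rangle\,d\m_i\to\int\psi\langle\nabla f,\nabla g\rangle\,d\m$$
whenever the $\psi_i$ are uniformly bounded and converge to $\psi$ in measure.
\smallskip

{\bf (G)} Let $u\in\T(X)$. Approximate $\Delta u$ in $L^2$ by functions of mean zero that are bounded by $3\|\Delta u\|_{L^\infty}$, and solve the Poisson equation on $M_i$. This gives equi-Lipschitz functions $u^i\in\T(M_i)$ that converge to $u$ uniformly and strongly in $W^{1,2}$, with $\Delta u^i\to\Delta u$ in $L^2$. We call $(u^i)$ a {\it lift} of $u$. On manifolds we choose the lifts smooth.

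\begin{lemma}\label{lem:bm}
Let the $M_i$ be closed manifolds, and let $\eta^i$ and $u^i$ be lifts of $\eta\in\T$ and $u\in\T^m$. Set $E^i=\nabla u^i_1\wedge\dots\wedge\nabla u^i_m$. Then, in $L^1$,
\begin{itemize}
\item[(1)] $\big|\nabla\langle\nabla\eta^i,\nabla u^i_a\rangle\wedge E^i\big|\to0$ for every $a$,
\item[(2)] $\langle\Xi_{u^i},\Hess\eta^i\rangle\to D_u\tr\Hess\eta$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $v^i,w^i$ be lifts of $v,w\in\T$ and set $f_i=\langle\nabla v^i,\nabla w^i\rangle$. Let $z_i\to\langle\nabla v,\nabla w\rangle$ strongly in $W^{1,2}$. We claim that
\begin{equation}\label{eq:bm}
\|\nabla(f_i-z_i)\|_{L^1}\to0.
\end{equation}
Bochner's formula gives $\Delta f_i=\dv V_i+r_i$, where $V_i=\Delta v^i\,\nabla w^i+\Delta w^i\,\nabla v^i$ and
$$r_i=2\langle\Hess v^i,\Hess w^i\rangle+2\ric(\nabla v^i,\nabla w^i)-2\Delta v^i\Delta w^i.$$
The $r_i$ are bounded in $L^1$, because $\ric$ is bounded from below and $\int\ric(\nabla v^i,\nabla v^i)\leq\int(\Delta v^i)^2$, and likewise for $w^i$. Let $g_i$ be the truncation of $f_i-z_i$ at the levels $\pm\delta$. It is bounded in $W^{1,2}$ and tends to $0$ in $L^2$. Hence (F) yields
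$$\limsup_i\int|\nabla g_i|^2=\limsup_i\Big(\int\langle V_i-\nabla z_i,\nabla g_i\rangle-\int r_ig_i\Big)\leq C\delta.$$
The measure of $\{|f_i-z_i|>\delta\}$ tends to $0$, and $\nabla(f_i-z_i)$ is bounded in $L^2$. So \eqref{eq:bm} follows as $\delta\downarrow0$.

By (F), the Gram determinant $|\nabla z_i\wedge E^i|^2$ converges in measure to the Gram determinant of $m+1$ gradients on $X$. This vanishes by (A), and (1) follows from \eqref{eq:bm}. For (2) we write $\Hess\eta^i(\nabla u^i_a,\nabla u^i_b)$ as a combination of three terms of the form $\langle\nabla f_i,\nabla y^i\rangle$, with $y^i$ a lift, and we apply \eqref{eq:bm} and (F).
\end{proof}

\section{The density along geodesics}

In this section $(X,d,\m)$ is any compact $RCD(K',n)$ space with $n\geq 2$. Let $\chi(t)=a_m(1-t)_+^2$, with $a_m$ chosen such that $\int_{\R^m}\chi(|y|^2)\,dy=1$. Note that $|\chi'|^2=4a_m\chi$. For a bounded function $\rho$ we set
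$$S_r\rho(x)=r^{-m}\int\chi\Big(\frac{d^2(x,y)}{r^2}\Big)\rho(y)\,d\m(y).$$
By (A), $S_r\rho\to\rho\,\theta$ almost everywhere as $r\downarrow0$. For $\rho\geq0$ and a function $F$ on $X\times X$ we define, almost everywhere with respect to $\rho\m$,
$$J_r^\rho[F](x)=\frac{2r^{-m-2}}{S_r\rho(x)}\int\chi'\Big(\frac{d^2(x,y)}{r^2}\Big)F(x,y)\rho(y)\,d\m(y).$$

\begin{lemma}\label{lem:comm}
For $\eta\in\T$ we have $J_r^\rho[B_\eta]\to-\tr\Hess\eta$ in $L^1(\rho\m)$. Moreover $\|J_r^\rho[B_\eta]\|_{L^1(\rho\m)}\leq C\|\rho\|_{L^\infty}\|\Hess\eta\|_{L^2}$.
\end{lemma}
\begin{proof}
Set $\mu=\rho\m$ and $W_r(x)=r^{-m}\m(B_r(x))/S_r\rho(x)$. Then $W_r(x)\leq C\m(B_r(x))/\mu(B_{r/2}(x))$. Summing over the balls around a maximal $r/4$-separated set and using the doubling property, we get $\int W_r\,d\mu\leq C$. Since $|\chi'|^2\leq C\chi$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:cs}
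|J_r^\rho[F](x)|^2\leq C\|\rho\|_{L^\infty}W_r(x)\fint_{B_r(x)}r^{-4}F(x,y)^2\,d\m(y).
\end{equation}
For a symmetric tensor $S\in L^2$ let $\bar S(x,y)=\int_0^1S(\dot\gamma_{xy},\dot\gamma_{xy})\,dt$. From \eqref{eq:cs}, the Cauchy-Schwarz inequality and the segment inequality we obtain
$$\|J_r^\rho[\bar S]\|_{L^1(\mu)}\leq C\|\rho\|_{L^\infty}\|S\|_{L^2}.$$
By (C) we have $B_\eta=\overline{\Hess\eta}$. By density it therefore suffices to prove $J_r^\rho[\bar S]\to-\tr S$ for $S=\psi\,du\otimes du$, where $\psi$ is Lipschitz and $u\in\T$. For $d(x,y)\leq r$, (C) shows that
$$\bar S(x,y)=\psi(x)(u(y)-u(x))^2+O\Big(r^3+r^3\int_0^1|\Hess u|\circ\gamma_{xy}\,dt\Big).$$
By the same estimate the error contributes $O(r)$ in $L^1(\mu)$. The contribution of the main term is bounded in $L^2(\mu)$ by \eqref{eq:cs}. It converges $\mu$-almost everywhere to $-\psi|\nabla u|^2$, because of (A) and the identity $\int_{\R^m}2\chi'(|y|^2)\langle a,y\rangle^2dy=-|a|^2$.
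\end{proof}

\begin{proposition}\label{prop:dens}
Let $\pi$ be a bounded optimal plan. There are measurable functions $\alpha_t(\gamma)$ and $\beta_t(\gamma)$ with the following properties.
\begin{itemize}
\item[(1)] If $t\in(0,1)$, $\eta\in\T$ and $\eta=\varphi_t$ on $\supp\mu_t$, then $\alpha_t=\tr\Hess\eta(\gamma_t)$ and $\beta_t=\Delta\eta(\gamma_t)$ for $\pi$-a.e.\ $\gamma$.
\item[(2)] For $0<a<b<1$ and $\pi$-a.e.\ $\gamma$,
$$\log\frac{(\rho_b\theta)(\gamma_b)}{(\rho_a\theta)(\gamma_a)}=-\int_a^b\alpha_t\,dt,\qquad\log\frac{\theta(\gamma_b)}{\theta(\gamma_a)}=\int_a^b(\beta_t-\alpha_t)\,dt.$$
\end{itemize}
\end{proposition}
\begin{proof}
For $\gamma\in\supp\pi$ the function
$$t\mapsto S_r\rho_t(\gamma_t)=r^{-m}\int\chi\big(d^2(\gamma_t,\tilde\gamma_t)/r^2\big)\,d\pi(\tilde\gamma)$$
is positive and Lipschitz. We apply (D) to the plan $\pi\otimes\pi$ on $X\times X$ and find
$$\frac{d}{dt}\log S_r\rho_t(\gamma_t)=J_r^{\rho_t}[B_{\varphi_t}](\gamma_t),\qquad\frac{d}{dt}\log S_r1(\gamma_t)=\langle\nabla\varphi_t,\nabla\log S_r1\rangle(\gamma_t).$$
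By locality of the gradient, $\varphi_t$ may be replaced by any $\eta$ as in (1). Integration by parts in $y$ gives
$$\langle\nabla\eta,\nabla\log S_r1\rangle=J_r^1[B_\eta]+\frac{S_r\Delta\eta}{S_r1}.$$
By Lemma \ref{lem:comm}, for each $t$ the two right hand sides above converge in $L^1(\pi)$ to $-\tr\Hess\eta(\gamma_t)$ and $(\Delta\eta-\tr\Hess\eta)(\gamma_t)$. We call these limits $-\alpha_t$ and $\beta_t-\alpha_t$. They do not depend on $\eta$, which proves (1). The choice $\eta=\eta_t$ from (E) shows that the $L^1(\pi)$-norms are bounded uniformly in $r$ and $t\in[a,b]$. We integrate over $[a,b]$ and let $r\downarrow0$ to get (2).
\end{proof}

From now on $D_u$ denotes the precise representative, that is, the upper limit of the averages over small balls. Since $D_u\in W^{1,2}$, it is continuous along $\pi$-almost every geodesic for every bounded plan $\pi$ \cite{HKST}. The covering argument in the next proof follows \cite{BPS}.

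\begin{lemma}\label{lem:chart}
There is a countable set $\mathcal U\subset\T^m$ such that for every bounded optimal plan $\pi$, for $\pi$-a.e.\ $\gamma$ and for every $t\in(0,1)$ there is $u\in\mathcal U$ with $D_u(\gamma_t)>0$.
\end{lemma}
\begin{proof}
Fix a small $\delta>0$. If $x$ is regular and $r$ is small, a harmonic splitting map multiplied by a cut-off function gives $u\in\T^m$ with
\begin{equation}\label{eq:split}
|\nabla u|\leq C\mbox{ on }B_{2r}(x),\qquad\fint_{B_{2r}(x)}\big(|D_u-1|+r^2|\Hess u|^2\big)\,d\m\leq\delta;
\end{equation}
see \cite{BPS}. Let $y\in B_r(x)$. Suppose that $\fint_{B_\varrho(y)}|\Hess u|^2\leq\sqrt\delta/(r\varrho)$ for all $\varrho\leq r$. Then the Poincar\'e inequality, summed over dyadic scales, gives $D_u(y)\geq1-C\delta^{1/4}>0$. By doubling, a radius $\varrho$ that violates this bound satisfies $10\varrho\leq r$ if $\delta$ is small. So by Vitali's lemma $B_r(x)\cap\{D_u=0\}$ is covered by balls $B_l$ of radii $r_l\leq r/2$ with
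$$\sum_l\frac{\m(B_l)}{r_l}\leq C\sqrt\delta\,\frac{\m(B_r(x))}{r}.$$

Let $\mathcal R_j$ be the set of points $x$ at which \eqref{eq:split} can be achieved for all $r\leq1/j$. Cover $\mathcal R_j$ by finitely many such balls and choose a map $u$ for each. Replace each ball by those $B_l$ that meet $\mathcal R_j$, recentered in $\mathcal R_j$ and with doubled radii, and iterate. For small $\delta$ each step halves the sum $\sum\m(B_l)/r_l$. Let $\mathcal U$ consist of all maps chosen in this way, for all $j$. Then the set $Z_j\subset\mathcal R_j$ where all $D_u$ vanish has covers for which this sum is arbitrarily small.

A geodesic that meets a ball of small radius $r$ spends time at least $r/C$ in the doubled ball. So the $\pi$-measure of such geodesics is at most $C\m(B_r)/r$. Hence almost every $\gamma$ avoids all $Z_j$. Finally, for almost every $\gamma$ the point $\gamma_t$ is regular for almost every $t$, and therefore for every $t\in(0,1)$ by (C).
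\end{proof}

\section{Proof of Theorem 1.1}

We return to the setting of Theorem \ref{main}. There is nothing to prove for $N=n$. So we assume $N<n$, and then $k\leq n-2$. We set
$$s=\frac{N-m}{n-m}\in[0,1),\qquad\kappa=(N-1)K,\qquad L=(1-s)\tr\Hess+s\Delta.$$
Then $\m_N=\theta^{s-1}\m$.

\subsection{One step of the Hopf-Lax semigroup}

\begin{proposition}\label{prop:key}
Let $\eta\in\T$, $u\in\T^m$, $c\in\R$ and $\epsilon>0$. For $\tau\in(0,1]$ let $T_\tau x$ be the minimizer in the definition of $Q_\tau\eta(x)$. There are functions $e_\tau\geq0$ with
$$\|e_\tau\|_{L^1}\leq C,\qquad\lim_{\tau\downarrow0}\|e_\tau\|_{L^1}=0,$$
such that the following holds. If $\zeta\in\T$ and $\zeta\leq Q_\tau\eta$, then
\begin{equation}\label{eq:key}
L\zeta\leq(1-2c\tau)\,L\eta\circ T_\tau+\tau\big(Nc^2-\kappa|\nabla Q_\tau\eta|^2+e_\tau\big)
\end{equation}
almost everywhere on the set where $\zeta=Q_\tau\eta$, $D_u>\epsilon$ and $D_u\circ T_\tau>\epsilon$. The constant $C$ depends on $\eta$ only through a bound for $\|\Delta\eta\|_{L^\infty}$.
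\end{proposition}

\begin{proof}
We lift $\eta$ and $u$ to $M_i$. The functions $|\Hess u^i|$ are bounded in $L^2$. By the subsequence splitting lemma we can therefore pass to a subsequence and truncate at levels tending to infinity such that
\begin{equation}\label{eq:bite}
|\Hess u^i|=p_i+q_i,\quad p_i,q_i\geq 0,\quad(p_i^2)\mbox{ uniformly integrable},\quad\|q_i\|_{L^1}\to0.
\end{equation}
In steps 1 to 5 we work on $M_i$ and mostly drop the index $i$. Constants do not depend on $i$ or $\tau$. We write $o(1)$ for a quantity with $\lim_{\tau\downarrow0}\limsup_{i\to\infty}|o(1)|=0$.
\medskip

\noindent{\bf 1.} {\it The geodesics.} The function $Q_\tau\eta$ is semiconcave. Almost every $x$ has a unique minimizer $y=T_\tau x$ and is a regular value of $\exp(\tau\nabla\eta)$. For such $x$ let $\gamma_t=\exp_y(t\nabla\eta)$, $t\in[0,\tau]$, so that $\gamma_\tau=x$. Then $Q_t\eta$ is smooth near $\gamma_t$ and has gradient $\dot\gamma$ there. We identify the tangent spaces along $\gamma$ by parallel transport. The operators $U(t)=\Hess Q_t\eta(\gamma_t)$ satisfy
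\begin{equation}\label{eq:ric}
U'=-U^2-R_{\dot\gamma},\qquad U(0)=\Hess\eta(y).
\end{equation}
In particular $\tr U(t)\leq\Delta\eta(y)+Ct\leq C$. So the injective map $x\mapsto\gamma_t$ has Jacobian at least $e^{-C\tau}$. Writing $\E$ for the integral over $x$ with respect to $\m_i$, we get
\begin{equation}\label{eq:comp}
\E f(\gamma_t)\leq e^{C\tau}\int f\,d\m_i\qquad\mbox{for }f\geq0.
\end{equation}

\noindent{\bf 2.} {\it $U$ is almost constant.} By Lemma \ref{lem:alg} (2) and \eqref{eq:ric},
$$\sup_t|U(t)-U(0)|\leq C\int_0^\tau\big(|U|^2+\ric(\dot\gamma,\dot\gamma)+C\big)dt\leq C\big(\Delta\eta(y)-\tr U(\tau)+C\tau\big).$$
The singular part of $\Delta Q_\tau\eta$ is nonpositive, so $\E\tr U(\tau)\geq0$. From \eqref{eq:comp}, applied to $\Delta\eta+C$, we get $\E\Delta\eta(y)\leq C\tau$. Hence
\begin{equation}\label{eq:const}
\E\sup_t|U(t)-U(0)|\leq C\tau.
\end{equation}

\noindent{\bf 3.} {\it $\Hess\eta$ is almost constant along $\gamma$.} For $t\leq\tau$ we have, as measures,
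$$\Delta(Q_t\eta-\eta)\leq f_t:=(\Delta\eta\circ T_t-\Delta\eta)_++Ct.$$
The $f_t$ are uniformly bounded, and $\sup_{t\leq\tau}\int f_t\,d\m_i=o(1)$. Indeed, $T_t$ moves points by at most $Ct$ and satisfies \eqref{eq:comp}, and for large $i$ the function $\Delta\eta^i$ is as close as we like in $L^1$ to a fixed Lipschitz function on the ambient space.

Let $\xi$ minimize $\int(\frac12|\nabla\xi|^2-\xi)\,d\m_i$ subject to $\xi\leq Q_t\eta-\eta$. Then $\Delta\xi=-1$ off the contact set, and $-1\leq\Delta\xi\leq f_t$ by the Lewy-Stampacchia inequality (see \cite{GM}). Since $\int\Delta\xi=0$, the complement of the contact set has measure at most $\int f_t$, and $\int(\Delta\xi)^2\leq C\int f_t$. By the Bochner formula and the Poincar\'e inequality, $\int|\Hess\xi|^2\leq C\int f_t$. Almost everywhere on the contact set $\Hess\xi=\Hess Q_t\eta-\Hess\eta$. So this difference is $o(1)$ in measure, uniformly in $t\leq\tau$.

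By \eqref{eq:comp} and \eqref{eq:const}, $\Hess\eta(\gamma_t)-U(0)$ is $o(1)$ in measure as well. It is bounded in $L^2$, and therefore
\begin{equation}\label{eq:hess}
\sup_{t\leq\tau}\E|\Hess\eta(\gamma_t)-U(0)|=o(1).
\end{equation}

\noindent{\bf 4.} {\it The turning of the horizontal plane.} Let $E_a(t)=\nabla u_a(\gamma_t)$ and $E=E_1\wedge\dots\wedge E_m$, and set
$$b_a=\frac{E_a(\tau)-E_a(0)}{\tau}=\fint_0^\tau\Hess u_a(\dot\gamma)\,dt,\qquad\omega=\sum_a\big|(b_a+U(0)E_a(0))\wedge E(0)\big|.$$
By \eqref{eq:comp}, the differences $E_a(t)-E_a(0)$ and $\nabla\eta(\gamma_t)-\dot\gamma$ have $L^2$-norm at most $C\tau$. We have
$$\nabla\langle\nabla\eta,\nabla u_a\rangle=\Hess u_a(\nabla\eta)+\Hess\eta(\nabla u_a).$$
By \eqref{eq:hess}, the average of this vector along $\gamma$ differs from $b_a+U(0)E_a(0)$ by $o(1)$ in $L^1$. The vector is bounded in $L^2$, so in its wedge product with $E(0)$ we may replace $E(0)$ by $E(t)$ at a cost of $C\tau$. Now Lemma \ref{lem:bm} (1) and \eqref{eq:comp} give $\E\,\omega=o(1)$.

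Let $Z=\min\{|b|,\,\omega+\tau|b|^2\}$. We claim that
\begin{equation}\label{eq:Z}
Z\leq C/\tau,\qquad\E Z^2\leq C,\qquad\E Z^2=o(1).
\end{equation}
The first two bounds hold for $|b|$. Let $\bar p$ and $\bar q$ be the averages along $\gamma$ of the functions in \eqref{eq:bite}. Then
$$Z\leq\min\{C\bar p,\,\omega+\tau|b|^2\}+C\min\{\bar q,1/\tau\}.$$
For fixed $\tau$ the second term tends to $0$ in $L^2$ as $i\to\infty$. The first term is $o(1)$ in measure. Its square is uniformly integrable in $i$ and $\tau$, by Jensen's inequality and \eqref{eq:comp}. This proves \eqref{eq:Z}.

We call $x$ {\it good} if $D_u(x)>\epsilon/2$ and $D_u(y)>\epsilon/2$. For good $x$ let $P_0=P_u(y)$ and $P_\tau=P_u(x)$. Write $v^\perp=v-P_0v$, and let $(G^{aa'})$ be the inverse Gram matrix at $y$. Taylor expansion of the projection gives
$$P_\tau-P_0=\tau\sum_{a,a'}G^{aa'}\big(b_a^\perp\otimes E_{a'}(0)+E_{a'}(0)\otimes b_a^\perp\big)+O(\tau^2|b|^2).$$
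This also holds when $\tau|b|$ is not small, since all terms are bounded. Set $Y_a=(U(0)E_a(0))^\perp$. Then $b_a^\perp=-Y_a+O(\omega)$, and so
$$\tr\big((P_\tau-P_0)U(0)\big)\leq-2\tau\sum_{a,a'}G^{aa'}\langle Y_a,Y_{a'}\rangle+C\tau|U(0)|\,(\omega+\tau|b|^2).$$
The first term on the right is nonpositive. It plays the role of O'Neill's integrability tensor. Since also $|P_\tau-P_0|\leq C\tau|b|$, we arrive at
\begin{equation}\label{eq:turn}
\tr\big((P_\tau-P_0)U(0)\big)\leq C\tau|U(0)|\,Z.
\end{equation}

\noindent{\bf 5.} {\it The Riccati inequality.} Let $D_u(x)>0$ and $A=(1-s)P_u(x)+s\,\Id$, extended as a parallel field along $\gamma$. Then $0\leq A\leq\Id$ and $\tr A=N\geq k+1$. From \eqref{eq:ric}, the inequality $-U^2\leq c^2-2cU$ and Lemma \ref{lem:alg} (1) we get
$$(\tr AU)'+2c\tr AU\leq Nc^2-\kappa|\dot\gamma|^2+|K|\,|\dot\gamma-P_u(x)\dot\gamma|^2.$$
The right hand side is bounded and independent of $t$. We integrate with the factor $e^{2ct}$. This shows that always $\tr AU(\tau)\leq C(1+|U(0)|)$. Define $L_i\eta=(1-s)\tr(P_u\Hess\eta)+s\Delta\eta$. For good $x$ we have
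$$\tr AU(0)=L_i\eta(y)+(1-s)\tr\big((P_\tau-P_0)U(0)\big).$$
Since $s\leq1$, \eqref{eq:turn} gives $\tr AU(\tau)\leq F_i(x)$, where
\begin{align*}
F_i&=(1-2c\tau)L_i\eta\circ T_\tau+\tau\big(Nc^2-\kappa|\nabla Q_\tau\eta|^2+C|\nabla Q_\tau\eta\wedge E(\tau)|^2+e^i_\tau\big),\\
e^i_\tau&=C|U(0)|(Z+\tau)+C\tau.
\end{align*}
By \eqref{eq:Z} we have $\E e^i_\tau\leq C$ and $\E e^i_\tau=o(1)$, and for fixed $\tau$ the $e^i_\tau$ are bounded in $L^2$.

The tensor field $\Theta_i=(1-s)\Xi_u+sD_u\Id$ is smooth and positive semi-definite, and $|\nabla\Theta_i|\leq C|\Hess u|$. It equals $D_uA$ where $D_u>0$ and vanishes elsewhere. Let $H_i=D_uF_i$ at good points and $H_i=C(1+|U(0)|)$ at all other points. We have shown that
\begin{equation}\label{eq:ptw}
\langle\Theta_i,\Hess Q_\tau\eta^i\rangle\leq H_i\quad\mbox{almost everywhere on }M_i.
\end{equation}

\noindent{\bf 6.} {\it Passage to the limit.} We fix $\tau$. Along a subsequence, $e^i_\tau$ and $H_i$ converge weakly in $L^2$ to functions $e_\tau$ and $H$. The $e_\tau$ have the required bounds.

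The functions $Q_\tau\eta^i$ converge uniformly to $Q_\tau\eta$. Their Laplacians are bounded from above, and hence bounded in total variation. We test these Laplacians against the difference of $Q_\tau\eta^i$ and an equi-Lipschitz strong approximation of $Q_\tau\eta$. With (F) this shows that the convergence is strong in $W^{1,2}$. By (A) the wedge product in $F_i$ then tends to $0$ in measure. Since minimizers on $X$ are almost everywhere unique, the maps $T_\tau$ on $M_i$ converge in measure to $T_\tau$ on $X$. By \eqref{eq:comp}, composition with these maps preserves convergence in measure. So Lemma \ref{lem:bm} (2) shows that on $\{D_u>\epsilon,\ D_u\circ T_\tau>\epsilon\}$ the function $H$ is $D_u$ times the right hand side of \eqref{eq:key}.

It remains to prove $D_uL\zeta\leq H$ on $\{v=0\}$, where $v=Q_\tau\eta-\zeta\geq0$. Lift $\zeta$ and set $v_i=Q_\tau\eta^i-\zeta^i$. Let $\psi\geq0$ be Lipschitz on the ambient space, and let $\phi_\delta(t)=\min\{1,(1-t/\delta)_+\}$. Since $v_i$ is semiconcave, $\Theta_i\geq0$ and $\phi_\delta'\leq0$, integration by parts gives
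$$\int\psi\,\phi_\delta(v_i)\langle\Theta_i,\Hess v_i\rangle\,d\m_i\geq-\int\phi_\delta(v_i)\langle\dv(\psi\Theta_i),\nabla v_i\rangle\,d\m_i\geq-C_\psi\|\phi_\delta(v_i)\nabla v_i\|_{L^2}.$$
We insert \eqref{eq:ptw} and let $i\to\infty$. By Lemma \ref{lem:bm} (2),
$$\int\psi\,\phi_\delta(v)\,(H-D_uL\zeta)\,d\m\geq-C_\psi\|\phi_\delta(v)\nabla v\|_{L^2}.$$
The right hand side tends to $0$ as $\delta\downarrow0$, because $\nabla v=0$ almost everywhere on $\{v=0\}$. Since $\psi$ is arbitrary, the proposition follows.
\end{proof}

\subsection{The curvature-dimension condition}
We now complete the proof of Theorem \ref{main}.
\medskip

\noindent{\bf 1.} Let $\pi$ be a bounded optimal plan and set $h_t=(1-s)\alpha_t+s\beta_t$. The density of $\mu_t$ with respect to $\m_N$ is $\tilde\rho_t=\rho_t\theta^{1-s}$. By Proposition \ref{prop:dens},
\begin{equation}\label{eq:h}
\log\tilde\rho_a(\gamma_a)-\log\tilde\rho_b(\gamma_b)=\int_a^bh_t\,dt.
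\end{equation}
Fix $u\in\mathcal U$ and rational numbers $c$, $\epsilon>0$ and $0<a<b<1$. Let $\Gamma$ be any measurable set of geodesics with $D_u(\gamma_t)>\epsilon$ on $[a,b]$. The function $I(t)=\int_\Gamma h_t\,d\pi$ is bounded on $[a,b]$.

Let $a\leq t<t+\tau\leq b$. We have
$$\bar\varphi_{t+\tau}\leq Q_\tau\bar\varphi_t\leq Q_\tau\eta_t\leq\varphi_{t+\tau}.$$
By (E) there is $\zeta\in\T$ with $\bar\varphi_{t+\tau}\leq\zeta\leq Q_\tau\eta_t$. All these functions agree on $\supp\mu_{t+\tau}$, and $\gamma_t$ is a minimizer for $Q_\tau\eta_t(\gamma_{t+\tau})$. By Proposition \ref{prop:dens} (1), $L\zeta(\gamma_{t+\tau})=h_{t+\tau}$ and $L\eta_t(\gamma_t)=h_t$. So Proposition \ref{prop:key}, applied to $\eta_t$, gives
$$I(t+\tau)\leq(1-2c\tau)I(t)+\tau\int_\Gamma\big(Nc^2-\kappa|\dot\gamma|^2\big)\,d\pi+C\tau\|e_\tau\|_{L^1}.$$
The bound $\|e_\tau\|_{L^1}\leq C$ is uniform in $t\in[a,b]$. Hence $I(t)-Ct$ is nonincreasing. Letting $\tau\downarrow0$ at the points where $I$ is differentiable, we conclude that
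$$I'\leq-2cI+\int_\Gamma\big(Nc^2-\kappa|\dot\gamma|^2\big)\,d\pi$$
on $(a,b)$ in the sense of distributions.
\medskip

\noindent{\bf 2.} The set $\Gamma$ was arbitrary, and there are only countably many $u,c,\epsilon,a,b$. By Lemma \ref{lem:chart} and the continuity of $D_u\circ\gamma$, almost every $\gamma$ therefore satisfies $h'\leq Nc^2-2ch-\kappa|\dot\gamma|^2$ in the sense of distributions on all of $(0,1)$, for every rational $c$. So $h'$ is a measure with nonpositive singular part. Minimizing over $c$ gives
$$h'\leq-\frac{h^2}{N}-\kappa|\dot\gamma|^2.$$
Thus $y=\exp(\frac1N\int h)$ satisfies $y''+\frac\kappa N|\dot\gamma|^2y\leq0$. By \eqref{eq:h}, $y(t)$ is proportional to $\tilde\rho_t(\gamma_t)^{-1/N}$. For $K>0$ the diameter of $X$ is at most $\pi/\sqrt K$, so $\kappa|\dot\gamma|^2<N\pi^2$ in all cases.

As $a\downarrow0$, \eqref{eq:cdn} gives $\rho_a(\gamma_a)\leq(1+o(1))\rho_0(\gamma_0)$. Moreover $\theta(\gamma_a)\to\theta(\gamma_0)$ in $\pi$-measure, by Lusin's theorem and the boundedness of the densities. The same holds at the other end. Hence, for every $t$ and $\pi$-a.e.\ $\gamma$,
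\begin{equation}\label{eq:cdN}
\tilde\rho_t(\gamma_t)^{-\frac1N}\geq\sigma^{(1-t)}_{\kappa,N}(|\dot\gamma|)\tilde\rho_0(\gamma_0)^{-\frac1N}+\sigma^{(t)}_{\kappa,N}(|\dot\gamma|)\tilde\rho_1(\gamma_1)^{-\frac1N}.
\end{equation}
The same argument gives this inequality, for the same $\tilde\rho$ and $\kappa$, with any $N'\geq N$ in place of $N$. A general optimal plan between absolutely continuous measures splits into countably many multiples of bounded ones. By (D) their marginals are mutually singular at each time. So \eqref{eq:cdN} holds for all such plans.
\medskip

\noindent{\bf 3.} We show that $\m_N$ is finite. Let $B=\{\theta\geq\delta\}$ with $\delta$ so small that $\m(B)>0$. Then $\m_N(B)<\infty$. Take $\mu_0=\m$ and $\mu_1=\m_N|_B/\m_N(B)$. By \eqref{eq:cdn} and \eqref{eq:cdN} we have $\rho_{1/2}\leq C$ and $\tilde\rho_{1/2}\leq C/\m_N(B)$, where $C$ is independent of $\delta$. For every $\lambda>0$ it follows that
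$$1=\mu_{1/2}(X)\leq C\,\m(\{\theta<\lambda\})+\frac{C\lambda^{s-1}}{\m_N(B)}.$$
We fix $\lambda$ such that the first term is at most $\frac12$ and let $\delta\downarrow0$. This gives $\m_N(X)\leq2C\lambda^{s-1}$.
\medskip

\noindent{\bf 4.} Integrating \eqref{eq:cdN}, we see that $(X,d,\m_N)$ satisfies $CD^*(\kappa,N)$. So it is doubling and supports a Poincar\'e inequality \cite{Ra}. By \cite{Ch}, the minimal weak upper gradient of a Lipschitz function is its local Lipschitz constant, both for $\m$ and for $\m_N$. The two measures have the same null sets. Hence the pointwise parallelogram law carries over from $\m$ to $\m_N$, and $(X,d,\m_N)$ is infinitesimally Hilbertian. By \cite{CM} it is an $RCD(\kappa,N)$ space. \qed

\section{Proof of Corollary 1.2 and Corollary 1.3}

\begin{proof}[Proof of Corollary \ref{cor1}]
By Theorem \ref{main}, $X$ carries a $CD(kK,k+1)$ measure. The Bishop-Gromov inequality \cite{St} bounds the number of disjoint balls of radius $r\leq1$ by $Cr^{-(k+1)}$, where $C$ depends only on $k$, $K$ and the diameter bound. Both claims follow.
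\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Set $p=k+1-m\geq2$.

Assume (1). We pass to a subsequence for which the measures converge, and we apply Theorem \ref{main} with every $K'<K$. This gives a $CD(kK,k+1)$ measure on $X$. By \cite{Ha}, a measure on a closed Riemannian manifold that satisfies a curvature-dimension condition has a density $e^{-V}$ with $V$ semiconvex. So $f=e^{-V/p}$ is positive and semiconcave. The derivation of the Bakry-\'Emery inequality in \cite[Theorem 1.7]{St} uses only the continuity of the weight and its second order expansion at one point. Therefore
$$p\Hess f\leq(\ric-kKg)f$$
wherever $f$ is twice differentiable. By semiconcavity this holds in the sense of distributions. Riemannian convolution \cite{GW} preserves this bound up to an arbitrarily small error, and we get (2).

Assume (2) and let $f=\Phi^{1/p}$. As in \cite{Lo, Ke} we consider the warped product $X\times_f r\mathbb S^p$. Its Ricci tensor is $\ric^{\Phi,k+1}$ on horizontal vectors, has no mixed terms, and is at least $(p-1)(rf)^{-2}-C$ on vertical unit vectors. Letting $r\downarrow0$ gives (3).

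Finally, (3) is (1) with $n=k+1$.
\end{proof}

\section{Proof of Theorem 1.4}

Let $\md_K$ solve $y''+Ky=1$ with $y(0)=y'(0)=0$. For $p\in X$ set $w_p=\md_K\circ\,d_p$. For $u\in\T^{k+1}$ and Lipschitz $\psi$ we have the $L^2$ vector field
\begin{equation}\label{eq:div}
\dv(\psi\,\Xi_u):=\sum_{a,b}\Big(\langle\nabla(\psi\hat G_{ab}),\nabla u_a\rangle+\psi\hat G_{ab}\Delta u_a\Big)\nabla u_b+\frac\psi2\nabla D_u.
\end{equation}
On a weighted manifold this is the weighted divergence, because $\sum\hat G_{ab}\Hess u_b(\nabla u_a)=\frac12\nabla D_u$.

\begin{definition}\label{def:ic}
A compact metric measure space satisfies the condition $IC_k(K)$ if it is an $RCD$ space and
\begin{equation}\label{eq:ic}
-\int\langle\dv(\psi\,\Xi_u),\nabla w_p\rangle\,d\m\leq(k+1)\int\psi\,D_u\,(1-Kw_p)\,d\m
\end{equation}
for all $p\in X$, all $u\in\T^{k+1}$ and all Lipschitz $\psi\geq0$.
\end{definition}

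\begin{proof}[Proof of Theorem \ref{th:ic}]
{\bf 1.} Let $p$, $u$ and $\psi$ be given on the limit. We choose $p_i\to p$, lift $u$, and extend $\psi$ to a nonnegative Lipschitz function on the ambient space. The functions $w_{p_i}=\md_{K_i}\circ\,d_{p_i}$ converge strongly in $W^{1,2}$, because $|\nabla w_{p_i}|=|\sin_{K_i}\circ\,d_{p_i}|$. The functions $\psi\hat G^i_{ab}$ and $D_{u^i}$ converge in $L^2$ and are bounded in $W^{1,2}$ by (B). So by \eqref{eq:div} and (F) every term in \eqref{eq:ic} passes to the limit. This proves (1).
\medskip

\noindent{\bf 2.} Let $X$ be a closed Riemannian manifold. By \cite{Ha} the measure has a positive Lipschitz density. Hence $C^\infty\subset\T\subset C^1\cap W^{2,2}$. After an integration by parts, \eqref{eq:ic} says that
\begin{equation}\label{eq:dist}
\big\langle\Xi_u,\Hess w_p-(1-Kw_p)g\big\rangle\leq0
\end{equation}
in the sense of distributions.

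Assume $\ric_k\geq kK$. Then $w_p$ is semiconcave, so it suffices to check \eqref{eq:dist} at points $x\neq p$ outside the cut locus with $D_u(x)>0$. Let $\gamma$ be the unit speed geodesic from $p$ to $x$, of length $r$, and extend $A=P_u(x)$ as a parallel field along $\gamma$. The index inequality for parallel fields multiplied by $\sin_K$ gives
$$\tr\big(A(\Hess w_p-(1-Kw_p)\Id)\big)\leq-\int_0^r\frac{\sin_K^2(t)}{\sin_K(r)}\Big(\tr(AR_{\dot\gamma})-K\big(\tr A-\langle A\dot\gamma,\dot\gamma\rangle\big)\Big)dt.$$
The right hand side is nonpositive by Lemma \ref{lem:alg} (1).

Conversely, assume \eqref{eq:dist}. Let $v,e_1,\dots,e_k$ be orthonormal at $p$ and extend them as parallel fields along $\exp_p(rv)$. The tensor $\Hess w_p-(1-Kw_p)g$ vanishes on $v$, and on $v^\perp$ it equals $\frac{r^2}{3}(K-R_v)+O(r^3)$. For small $r$ we choose a smooth $u$ whose gradients at $\exp_p(rv)$ are $v,e_1,\dots,e_k$. Letting $r\downarrow0$ in \eqref{eq:dist} gives $\sum_a\sec(v,e_a)\geq kK$. This proves (2).
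\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
The first claim follows by combining the two parts of Theorem \ref{th:ic}. If the sum of the second fundamental forms is positive semi-definite, then by \cite{RW} the glued metric is a uniform limit of smooth metrics with $\ric_k\geq kK-\epsilon_i$, where $\epsilon_i\to0$. So the glued space satisfies $IC_k(K)$. Conversely, a glued space with $IC_k(K)$ satisfies a curvature-dimension condition, and by \cite[Theorem 1.4]{Ke} this forces the sum to be positive semi-definite.
\end{proof}

\end{document}
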